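# Optimal convergence rates for min-max coordinated beamforming with correlated channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zakhour and Hanly proved that the optimal dual variables of min-max coordinated beamforming converge weakly as the number of antennas $N$ grows, when the users of a cell have i.i.d. isotropic channels. We prove a non-asymptotic theorem in which every link has its own covariance matrix. The optimal power is within order $1/N$ of the value of a deterministic convex program, and the user multipliers converge at rate $N^{-1/2}$. Both orders are optimal, and the bounds are uniform across the zero-forcing regimes. An explicit precoder using only local channels meets every SINR target with excess power of order $1/N$. The feasibility transition has width $O(1/N)$.

## 1. Problem and results

### 1.1 The problem

There are $L$ base stations with $N$ antennas each, and $K$ single-antenna users. Station $k$ serves the set $\mathcal U_k$, and $k(i)$ is the station serving user $i$. The channels $g_{ik}\sim\mathcal{CN}(0,R_{ik}/N)$ are independent, and $G_k=[g_{1k},\dots,g_{Kk}]$. User $i$ has beam $x_i\in\mathbb C^N$, noise power $\sigma_i^2$ and SINR target $\gamma_i$. Put $\theta_i=1+1/\gamma_i$ and
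$$P_k(x)=\frac1N\sum_{i\in\mathcal U_k}\|x_i\|^2,\qquad n_{jk}(x)=\theta_j|g_{jk}^*x_j|^2\,1_{j\in\mathcal U_k}-\sum_{i\in\mathcal U_k}|g_{jk}^*x_i|^2 .$$
User $j$ meets its target exactly when $\sum_kn_{jk}(x)\ge\sigma_j^2$.

Let $\mathcal M$ be a compact convex subset of the probability simplex in $\mathbb R^L$, and let $\Phi(P)=\max_{\mu\in\mathcal M}\mu\cdot P$. Let $V$ be the least cost $\Phi(P(x))$ of beams meeting all targets, with $V=\infty$ if there are none. The whole simplex gives the min-max problem of [1]. A single point gives weighted sum-power minimization.

The Lagrange dual [1], whose value we call $V_d$, maximizes $J(\lambda)=N^{-1}\sum_i\sigma_i^2\lambda_i$ over $\mu\in\mathcal M$ and $\lambda\ge0$, subject to
$$Z_i(\mu,\lambda):=\mu_kI+\sum_j\lambda_jg_{jk}g_{jk}^*-\theta_i\lambda_ig_{ik}g_{ik}^*\succeq0\qquad(i\in\mathcal U_k).\tag{1}$$
Summing $x_i^*Z_ix_i\ge0$ gives weak duality: $J(\lambda)\le\mu\cdot P(x)$ for feasible $x$ and $(\mu,\lambda)$.

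**Assumptions.** For a fixed $\kappa\ge1$:

- $L\le\kappa$.
- The numbers $|\mathcal U_k|/N$, $\gamma_i$, $\sigma_i^2$ and the eigenvalues of all $R_{ik}$ lie in $[1/\kappa,\kappa]$.
- $\mathcal M$ contains a point $\mu^\circ$ with all coordinates at least $1/\kappa$.

### 1.2 Previous results

Zakhour and Hanly [1, Theorem 1] treat the min-max problem when the covariances are scalar and the users of a cell have identical statistics and targets. They prove weak convergence of the optimal $\mu$ and of the empirical distribution of the optimal $\lambda_i$.

Later work allows more general channels, but fixes the weights $\mu$.

- Lakshminarayana, Assaad and Debbah [2] prove asymptotic optimality of a local precoder for sum power, with user-dependent path losses. They give a sufficient feasibility condition and treat per-station power constraints heuristically.
- Sanguinetti, Couillet and Debbah [3] prove almost sure uniform convergence of the multipliers for that model. They note that the resulting precoder does not guarantee the targets at finite $N$.
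- Asgharimoghaddam, Tölli, Sanguinetti and Debbah [4] extend this convergence to link-dependent covariances. They propose fixing the intercell interference at deterministic levels. This meets the targets whenever the local problems are feasible, and they assess the power loss numerically.
- Huang, Tan and Rao [5] study max-min SINR under one weighted sum-power constraint.

I know of no error rate for the optimum in these settings, and of no convergence theorem for the min-max problem with correlated channels.

### 1.3 New results

Write $\langle B\rangle=N^{-1}\operatorname{tr}B$ and $a:b=ab/(a+b)$, with $0:0=0$. For $S\succ0$ put $f_{jk}(S)=1/\langle R_{jk}S^{-1}\rangle$, and put $f_{jk}(S)=0$ for singular $S\succeq0$. Let $\bar V$ be the supremum of $J(\lambda)$ over $\mu\in\mathcal M$, $\lambda\ge0$ and $S_1,\dots,S_L\succeq0$, subject to
$$S_k\preceq\mu_kI+\frac1N\sum_j\big(\lambda_j:f_{jk}(S_k)\big)R_{jk},\qquad\lambda_i\le\gamma_if_{ik}(S_k)\quad(i\in\mathcal U_k).\tag{2}$$
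This is a deterministic convex program. In the model of [1] one may take $S_k=s_kI$ (by Lemma 1), and the largest admissible $s_k$ is the quantity $1/\bar m_k$ of [1]. So (2) then reduces to the program of [1] at loads $|\mathcal U_k|/N$, with $\mu$ normalized to sum to one.

**Theorem 1.** *Suppose $\bar V\le\kappa$. Then (2) has a unique optimal pair $(\bar\mu,\bar\lambda)$. For each $p\ge1$ there is $C=C(\kappa,p)$ such that, for all $N\ge2$ and $1\le t\le N$, the following hold with probability at least $1-Ct^{-p}$.*

*(a) $|V-\bar V|\le t/N$ and $|V_d-\bar V|\le t/N$.*

*(b) Every dual optimum $(\hat\mu,\hat\lambda)$ satisfies*
$$\|\hat\mu-\bar\mu\|_\infty+\frac1N\|\hat\lambda-\bar\lambda\|_1\le\frac t{\sqrt N},\qquad\|\hat\lambda-\bar\lambda\|_\infty\le t\sqrt{\frac{\log N}N}.$$

*(c) The precoder of Section 5.2, in which station $k$ uses only $G_k$, $t$ and the deterministic data, meets all $K$ targets at cost at most $\bar V+t/N$.*

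*Moreover:*

*(d) If $\min_k\bar\mu_k\ge1/\kappa$, then for each $\eta>0$ we have $\|\hat\mu-\bar\mu\|_\infty\le N^{-1+\eta}$ with probability at least $1-C(\kappa,p,\eta)N^{-p}$.*

Parts (a)–(c) allow coordinates of $\bar\mu$ and $\bar\lambda$ to be zero or arbitrarily small. They therefore cover the zero-forcing regimes of [1] and the transitions into them.

**Theorem 2 (feasibility threshold).** *Assume no bound on $\bar V$, and let $1\le t\le N$. If $\bar V<\infty$, the targets $\gamma/(1+t/N)$ are feasible with probability at least $1-Ct^{-p}$. If $\bar V=\infty$, the targets $(1+t/N)\gamma$ are infeasible with probability at least $1-Ct^{-p}$. Again $C=C(\kappa,p)$.*

**Theorem 3 (optimality).** *For all deterministic $y,t>0$ and every user $i$,*
$$\mathbb P\big(|V/y-1|\le t/N\big)\le Ct,\qquad\mathbb P\big(|\hat\lambda_i/y-1|\le t/\sqrt N\text{ for some dual optimum}\big)\le Ct.$$

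So no deterministic approximation improves the order $1/N$ for the value or $N^{-1/2}$ for the user multipliers. I do not claim optimality of the factor $\sqrt{\log N}$ or of the bounds for $\hat\mu$. The qualitative fixed-weight result of [4] is stated without our Gaussian assumption and lower eigenvalue bound.

The fixed-point equations behind (2) are those of [4, 6], and the idea of deterministic interference levels is from [4]. We compute expectations by the Gaussian method of [7]. The main step is Lemma 5, which removes fluctuations of size $N^{-1/2}$ from all constraints at total cost $1/N$. It uses a form of fluctuation averaging (compare [8]).

**Conventions.** Constants $c,C>0$ depend only on $\kappa$ and, where relevant, on a moment order. The symbol $\asymp$ means comparable up to such constants, in the semidefinite order for matrices. Since $t\le N$, we may assume $N$ is large.

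Write $X=O_*(a)$ if $\|X\|_{L^p}\le C_pa$ for every fixed $p$ and large $N$, uniformly in all indices. An event is *overwhelming* if its complement has probability $O(N^{-p})$ for every $p$. Write $X\prec a$, or $X=O_\prec(a)$, if $|X|\le O_*(a)$ on an overwhelming event. This implies $\mathbb P(|X|>ta)\le C_pt^{-p}$ for $1\le t\le N$.

## 2. The deterministic program

By Cauchy–Schwarz,
$$f_{jk}(S)=\min\{\langle\Xi^*S\Xi\rangle:\ \langle R_{jk}^{1/2}\Xi\rangle=1\}.\tag{3}$$
Hence $f_{jk}$ is concave, monotone and homogeneous of degree one. It is also continuous. The same properties hold for $a:b$, so (2) is convex.

For $\mu\in\mathcal M$ and $\eta\ge0$,
$$\mu+\eta\mathbf 1\le(1+\kappa\eta)\mu',\qquad\text{where }\mu'=\frac{\mu+\kappa\eta\mu^\circ}{1+\kappa\eta}\in\mathcal M.\tag{4}$$

For $0\le\varepsilon\le1$ and $h\in[-1,1]^L$, let $\bar V_{\varepsilon,h}$ be the supremum of $J(\lambda)+h\cdot\mu$ under (2), with $\mathcal M$ replaced by $\mathcal M+\varepsilon\mathbf 1$. By (4) and homogeneity, feasible points satisfy $J(\lambda)\le(1+\kappa\varepsilon)\bar V$. They also satisfy $\|S_k\|\le C(1+J(\lambda))$ and $\lambda_i\le C\|S_{k(i)}\|$. So if $\bar V<\infty$, the feasible sets are compact and uniformly bounded. Consequently $\bar V_{\varepsilon,h}\to\bar V_{0,h}$ as $\varepsilon\downarrow0$, and limit points of maximizers are maximizers.

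Call $(\mu,\lambda,S)$ an *equilibrium* if $\mu>0$ and all constraints in (2) are equalities. At an equilibrium write
$$s_k=\langle S_k\rangle,\quad f_{jk}=f_{jk}(S_k),\quad\ell_{jk}=\frac{\lambda_j}{\lambda_j+f_{jk}},\quad v_{jk}=1-\ell_{jk},\quad D_{jk}=f_{jk}^2S_k^{-1}R_{jk}S_k^{-1}.$$
The matrix $S_k$ is a positive combination of $I$ and the $R_{jk}$. Therefore $S_k\asymp s_kI$, $f_{jk}\asymp s_k$ and $D_{jk}\asymp I$. For $i\in\mathcal U_k$ we have $\lambda_i\asymp s_k$ and $\ell_{ik}=\tau_i:=1/\theta_i\in[c,1-c]$.

**Lemma 1.** *If $\bar V<\infty$ and $\varepsilon>0$, every maximizer for $\bar V_{\varepsilon,h}$ is an equilibrium. If $\bar V\le\kappa$, there are also $W_k\asymp I$ and $q_j\asymp1$ with the following properties. Put*
$$\omega_{jk}=\langle R_{jk}W_k\rangle,\quad q_{jk}=q_j1_{j\in\mathcal U_k},\quad\bar P_k=\langle W_k\rangle,\quad\bar n_{jk}=q_{jk}/\gamma_j-\omega_{jk}v_{jk}^2.$$
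*Then*
$$W_k=\frac1N\sum_j(\omega_{jk}\ell_{jk}^2+q_{jk})D_{jk},\qquad\sum_k\bar n_{jk}=\sigma_j^2,\qquad|\bar n_{jk}|\asymp v_{jk}^2,\tag{5}$$
$$\bar V_{\varepsilon,h}=\max_{\mu\in\mathcal M+\varepsilon\mathbf 1}\mu\cdot(\bar P+h).\tag{6}$$

*Proof.* Replacing $S_k$ by the right side of its constraint preserves feasibility. If this changes $S_k$, it strictly increases every $f_{ik}(S_k)$. Whenever the constraint on $\lambda_i$ is slack, $\lambda_i$ can be increased. So all constraints are tight at a maximizer.

Slater's condition holds, with $S_k=\varepsilon I/2$ and small $\lambda$. Let $W_k\succeq0$ be multipliers for the matrix constraints, paired through $\langle\cdot\rangle$. Let $q_i/N\ge0$ be multipliers for $f_{i,k(i)}-\lambda_i/\gamma_i\ge0$. The gradient of $f_{jk}$ is $D_{jk}$, and the partial derivatives of $\lambda_j:f_{jk}$ are $v_{jk}^2$ and $\ell_{jk}^2$. Stationarity in $S_k$ and $\lambda_j$ gives the two equations in (5).

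The Lagrangian is $\mu\cdot(\bar P+h)$ plus a homogeneous function of $(\lambda,S)$, whose supremum must be zero. This proves (6).

Using $\mu^\circ$ in (6) gives $\bar P_k\le C$, so $\omega_{jk}\le C$. The second equation in (5) gives $q_j\asymp1$, and the first then gives $W_k\asymp I$. Finally, $\bar n_{jk}=-\omega_{jk}v_{jk}^2$ for $j\notin\mathcal U_k$, while $\sigma_j^2\le\bar n_{jk}\le C$ and $v_{jk}\asymp1$ for $j\in\mathcal U_k$. ∎

**Lemma 2.** *If $\bar V\le\kappa$, there is an optimal $(\bar\mu,\bar\lambda)$ such that every feasible point $(\mu',\lambda',S')$ of (2) satisfies*
$$\|\mu'-\bar\mu\|_2^2+N^{-1}\|\lambda'-\bar\lambda\|_2^2\le C(\bar V-J(\lambda')).\tag{7}$$
*In particular $(\bar\mu,\bar\lambda)$ is unique, and $\bar V_{0,h}\le\bar V+h\cdot\bar\mu+C\|h\|_2^2$.*

*Proof.* Let $(\mu,\lambda,S)$ be an equilibrium from Lemma 1 with $h=0$. Put $f'_{jk}=f_{jk}(S'_k)$ and
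$$\alpha_{jk}=v_{jk}^2\lambda_j'+\ell_{jk}^2f_{jk}'-(\lambda_j':f_{jk}')=\frac{(v_{jk}\lambda'_j-\ell_{jk}f'_{jk})^2}{\lambda_j'+f_{jk}'},\qquad\beta_{jk}=\langle D_{jk}S_k'\rangle-f_{jk}',$$
with $0/0=0$.

The minimizer in (3) for $S_k$ is $\Xi=f_{jk}S_k^{-1}R_{jk}^{1/2}$, and $\Xi\Xi^*=D_{jk}$. The component of $S_k'\Xi$ orthogonal to $R_{jk}^{1/2}$ has the form $Y=(S_k'-zS_k)\Xi$. Test (3) for $S_k'$ with $\Xi-Y/C$, where $C\ge\|S_k'\|$. This gives
$$\beta_{jk}\ge\langle Y^*Y\rangle/C\ge c\min_{z\in\mathbb R}\langle(S_k'-zS_k)^2\rangle.\tag{8}$$

Pair the matrix constraint for $S_k'$ with $W_k$, and use (5) and $\lambda_i'\le\gamma_if'_{ik}$ for $i\in\mathcal U_k$. We get
$$\Delta_k:=\mu_k'\bar P_k-\frac1N\sum_j\bar n_{jk}\lambda_j'\ \ge\ \frac1N\sum_j\big[\omega_{jk}\alpha_{jk}+(\omega_{jk}\ell_{jk}^2+q_{jk})\beta_{jk}\big]\ge0.\tag{9}$$
The same computation at the equilibrium gives $\mu_k\bar P_k=N^{-1}\sum_j\bar n_{jk}\lambda_j$. By (5) and (6),
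$$\sum_k\Delta_k=\mu'\cdot\bar P-J(\lambda')\le J(\lambda)-J(\lambda')=:\Delta\le C.$$

Choose $k$ with $\mu_k\ge1/L$. Then $s_k\ge c$, so $J(\lambda)\ge c$ and $v_{jk}\ge c$ for all $j$. By (9), some $i\in\mathcal U_k$ has $\beta_{ik}\le C\Delta$. By (8), there is a real $z$ with $\langle(S_k'-zS_k)^2\rangle\le C\Delta$. Hence $f_{jk}'=zf_{jk}-\beta_{jk}+O(\sqrt\Delta)$ for all $j$. Since $v_{jk}\lambda_j=\ell_{jk}f_{jk}$ and $\beta_{jk}\le C$,
$$v_{jk}^2(\lambda_j'-z\lambda_j)^2\le C(\alpha_{jk}+\ell_{jk}^2\beta_{jk}+\Delta).$$
Summing and using (9) gives $N^{-1}\|\lambda'-z\lambda\|_2^2\le C\Delta$. Applying $J$ gives $|z-1|\le C\sqrt\Delta$, so $N^{-1}\|\lambda'-\lambda\|_2^2\le C\Delta$. For every station $l$,
$$(\mu_l'-\mu_l)\bar P_l=\Delta_l+N^{-1}\sum_j\bar n_{jl}(\lambda_j'-\lambda_j)=O(\sqrt\Delta).$$
Letting $\varepsilon\downarrow0$ along a convergent subsequence proves (7). ∎

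## 3. Resolvent estimates, uniform over equilibria

Fix any equilibrium and a station $k$, and drop the index $k$. Define
$$\nu=\mu_k/s\le1,\quad a_j=\lambda_j/s,\quad T=sS^{-1}\asymp I,\quad e_j=\langle R_jT\rangle\asymp1,\quad b_j=a_jv_j=\ell_j/e_j.$$
Then $v_j=1/(1+a_je_j)$ and
$$T^{-1}=\nu I+\frac1N\sum_jb_jR_j,\qquad\text{hence}\qquad1=\nu\langle T\rangle+\frac1N\sum_j\ell_j.\tag{10}$$
The number $\nu$ may be arbitrarily small, and the $a_j$ may be arbitrarily small or large. However, the station's own users have $a_i\asymp1$ and $\ell_i\in[c,1-c]$. For a small constant $c_0$ this implies
$$\#\{j:a_j>1/c_0\}\le(1-c_0)N,\quad\text{and either }\nu\ge c_0\text{ or }\#\{j:a_j\ge c_0\}\ge(1+2c_0)N.\tag{11}$$
Indeed, (10) gives $N\ge cN+(1-Cc_0)\#\{a_j>1/c_0\}$. If $\nu<c_0$, it also gives $N\le Cc_0N+\#\{a_j\ge c_0\}-cN$.

Let $m$ be the maximum of $1$, the norms $\|G_l\|$, and the reciprocal least singular values of all nonempty column submatrices of the $G_l$ whose number of columns differs from $N$ by at least $c_0N$. Then
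$$\mathbb P(m>y)\le(C/y)^{cN}\qquad(y\ge C).\tag{12}$$
To see this, view such a submatrix or its adjoint as a map $\mathbb C^n\to\mathbb C^{n'}$, with $n\le N\le n'$ and $n'-n\ge c_0N$. The image of a fixed unit vector is Gaussian with covariance at least $I/(\kappa N)$. So it has norm at most $2/y$ with probability at most $(C/y)^{2n'}$. The standard Gaussian norm bound gives $\|G_l\|\le y^{c_0/2}$ except with probability $e^{-cNy^{c_0}}$. On that event use a net of mesh $y^{-1-c_0/2}$, with at most $(3y^{1+c_0/2})^{2n}$ points. A union bound over the net and the at most $L2^K$ submatrices gives $C^Ny^{-c_0N}$, proving (12).

Thus $m\le C$ overwhelmingly, and $\|m\|_{L^p}\le C$ for $p\le cN$.

Call a smooth matrix function $B$ of the channels, with dimensions $O(N)$, *regular* if
$$\|B\|\le Cm^C\qquad\text{and}\qquad\|dB\|_F\le Cm^C\sum_l\|dG_l\|_F.$$
Sums, products, adjoints and diagonal parts of regular matrices are regular.

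We use Pisier's inequality [9]. For a locally Lipschitz integrable function $F$ of the channels and $p\ge2$, it gives
$$\|F-\mathbb EF\|_{L^p}\le C\sqrt{p/N}\ \big\||\nabla F|\big\|_{L^p}.\tag{13}$$
For regular $B$ it follows that
$$B_{jl}-\mathbb EB_{jl}=O_*(N^{-1/2}),\quad\max_{j,l}|B_{jl}-\mathbb EB_{jl}|=O_*\Big(\sqrt{\tfrac{\log N}N}\Big),\quad\langle B\rangle-\mathbb E\langle B\rangle=O_*(1/N).\tag{14}$$
For the maximum, take $p$ of order $\log N$.

Call a regular $K\times K$ matrix *centred* if its off-diagonal entries have mean zero. This holds if replacing every $G_l$ by $G_l\Theta$, with $\Theta$ diagonal unitary, turns $B$ into $\Theta^*B\Theta$. For centred $B$, overwhelmingly,
$$\max_j\sum_{l\ne j}\big(|B_{jl}|^4+|B_{lj}|^4\big)\le C/N.\tag{15}$$
Indeed, the fourth root of each sum has mean $O(N^{-1/4})$, and its fluctuation is $O_*(N^{-1/2})$ by (13).

Put
$$A=\operatorname{diag}(a_j),\qquad Q=(\nu I+GAG^*)^{-1},\qquad M=AG^*QG,\qquad\Gamma=(I+A)G^*QG.$$

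**Lemma 3.** *The matrices $Q$ and $AG^*Q$ are regular, so $M$ and $\Gamma$ are regular and centred. Moreover $\langle Q\rangle\ge c/m^2$ and $\|Qg_j\|+|1-M_{jj}|\le Cm^Cv_j$.*

*Proof.* By (11), $\|Q\|\le m^2/c_0$. Let $\mathcal B=\{j:a_j>1/c_0\}$. The orthogonal complement of $\{g_j:j\in\mathcal B\}$ has dimension at least $c_0N$, and the quadratic form of $Q^{-1}$ is at most $Cm^2$ there. This bounds $\langle Q\rangle$ from below.

By (11), any matrix $Y$ with $K$ rows satisfies $\|Y_{\mathcal B}\|\le m(\|GY\|+m\|Y_{\mathcal B^c}\|)$, where subscripts select rows. Apply this first to $Y_1=AG^*Q$, for which $GY_1=I-\nu Q$. Then apply it to $Y_2=A(I-G^*Y_1^*)$, for which $GY_2=\nu Y_1^*$. Both norms are at most $Cm^C$. Regularity follows from
$$dQ=-Q\,dG\,Y_1-Y_1^*\,dG^*Q,\qquad dY_1=Y_2\,dG^*Q-Y_1\,dG\,Y_1.$$
Finally, row $j$ of $Y_1$ is $a_jg_j^*Q$, we have $(Y_2)_{jj}=a_j(1-M_{jj})$, and $v_j\asymp1/(1+a_j)$. ∎

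When the multipliers of Lemma 1 are available, define
$$\pi_j=\frac{q_{jk}}{(v_je_j)^2}\le C,\qquad\Pi=\operatorname{diag}(\sqrt{\pi_j}),\qquad X=QG\Pi,\qquad\hat W=XX^*.$$
The nonzero columns of $X$ are beams for the users in $\mathcal U_k$.

**Lemma 4.** *At every equilibrium, $\mathbb E\,g_j^*Qg_j=v_j(e_j+O(1/N))$. In the setting of Lemma 1 with $\bar V\le\kappa$,*
$$\mathbb E\langle\hat W\rangle=\bar P_k+O(1/N),\qquad\mathbb E\,n_{jk}(X)=\bar n_{jk}(1+O(1/N)).$$

*Proof.* Gaussian integration by parts gives $\mathbb E\,g_j^*y=\mathbb E\langle R_j\,\partial y/\partial g_j\rangle$, where $\partial y/\partial g_j$ is the Wirtinger Jacobian. Let $B$ be deterministic with $\|B\|\le C$. Taking $y=QBg_j$ and $y=\hat WBg_j$ gives
$$\mathbb E\big[(1+a_j\langle R_jQ\rangle)\,g_j^*QBg_j\big]=\mathbb E\langle R_jQB\rangle,\tag{16}$$
$$\mathbb E\big[(1+a_j\langle R_jQ\rangle)\,g_j^*\hat WBg_j\big]=\mathbb E\big[\langle R_j\hat WB\rangle+(\pi_j\langle R_jQ\rangle-a_j\langle R_j\hat W\rangle)\,g_j^*QBg_j\big].\tag{17}$$
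By (14) and $a_j\|Qg_j\|=O_*(1)$, replacing the normalized traces by their means costs $O(1/N)$.

*Step 1: the mean of $Q$.* Put $\tilde e_j=\mathbb E\langle R_jQ\rangle\asymp1$, $\tilde b_j=a_j/(1+a_j\tilde e_j)$, and $\tilde S=\nu I+N^{-1}\sum_j\tilde b_jR_j\asymp I$. Multiply (16) by $\tilde b_j/N$ and sum over $j$, using $GAG^*Q=I-\nu Q$. This gives $\mathbb E\langle\tilde SQB\rangle=\langle B\rangle+O(1/N)$. Replacing $B$ by $B\tilde S^{-1}$,
$$\mathbb E\langle QB\rangle=\langle\tilde S^{-1}B\rangle+O(1/N).\tag{18}$$

Let $z=\max_j\max(\tilde e_j/e_j,\,e_j/\tilde e_j)\in[1,C]$. Every ratio $\tilde b_j/b_j$ lies in $[1/z,z]$. For $j\in\mathcal U_k$ we have $a_je_j=\gamma_j$, so the ratio is at distance at least $c(z-1)$ from both endpoints. These users contribute at least $cT^{-1}$ to the sum in (10). After decreasing $c$, we get
$$T^{-1}/z'\preceq\tilde S\preceq z'T^{-1},\qquad z'=z-c(z-1).$$
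Now (18) with $B=R_j$ gives $z\le z'+O(1/N)$, so $z=1+O(1/N)$. By (16) and (18),
$$\mathbb E\,g_j^*QBg_j=v_j\big(\langle R_jTB\rangle+O(1/N)\big).\tag{19}$$
This proves the first claim. For $B=I$, (16) reads $\mathbb E\,g_j^*Qg_j=\mathbb E[\langle R_jQ\rangle(1-M_{jj})]$. With Lemma 3, it gives $\mathbb E(1-M_{jj})=v_j(1+O(1/N))$.

*Step 2: the mean of $\hat W$.* Put $\tilde W=\mathbb E\hat W$ and $\tilde\omega_j=\langle R_j\tilde W\rangle$. Multiply (17) by $b_j/N$ and sum over $j$. Using (19) and $GAG^*\hat W=G\Pi^2G^*Q-\nu\hat W$, we obtain
$$\langle T^{-1}\tilde WB\rangle=\frac1N\sum_j(\pi_jv_j^2+b_j^2\tilde\omega_j)\langle R_jTB\rangle+O(1/N).\tag{20}$$
Since $D_j=TR_jT/e_j^2$, (5) says that $W$ and $\omega$ satisfy (20) with no error.

Subtract the two equations and take $B=R_lT$. The numbers $\langle R_jTR_lT\rangle$ are nonnegative. Also, because of the users in $\mathcal U_k$,
$$\frac1N\sum_jb_j^2e_jR_j=\frac1N\sum_j\ell_jb_jR_j\preceq(1-c)T^{-1}.$$
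So $w=\max_j|\tilde\omega_j-\omega_j|/e_j$ satisfies $w\le(1-c)w+O(1/N)$, and $w=O(1/N)$. Taking $B=T$ now gives $\langle\tilde W\rangle=\bar P_k+O(1/N)$.

*Step 3: relative accuracy.* For $B=I$, the right side of (17) is
$$\mathbb E\big[\langle R_j\hat W\rangle(1-M_{jj})+\pi_j\langle R_jQ\rangle g_j^*Qg_j\big]=v_j\big(\omega_j+\pi_je_j^2+O(1/N)\big).$$
Lemma 3 gives $g_j^*\hat Wg_j=O_*(v_j^2)$, so the left side is $v_j^{-1}\mathbb E\,g_j^*\hat Wg_j+O(v_j/N)$. Hence
$$\mathbb E\,g_j^*\hat Wg_j=\omega_jv_j^2+q_{jk}+O(v_j^2/N).$$
For $j\in\mathcal U_k$, (14) and (19) give $\mathbb E|g_j^*x_j|^2=\pi_j\mathbb E(g_j^*Qg_j)^2=q_j+O(1/N)$. Since $|\bar n_{jk}|\asymp v_j^2$, the last claim follows. ∎

## 4. A correction lemma

For $u\in\mathbb R^K$, let $U$ be the diagonal matrix with entries $u_j$.

**Lemma 5.** *Let $F_j(u)=r_j+\operatorname{Re}(\mathsf AU\mathsf B)_{jj}+\rho_j(u)$ for $1\le j\le K$. Assume:*

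1. *$r$ is real, is the diagonal of a regular matrix, and $\mathbb Er_j=O(1/N)$.*
2. *$\mathsf A,\mathsf B$ are regular and centred, and $\operatorname{Re}(\mathsf A_{jj}\mathsf B_{jj})=1+O_*(N^{-1/2})$.*
3. *Overwhelmingly, for all $\|u\|_\infty,\|u'\|_\infty\le N^{-1/3}$ and $q\in\{2,\infty\}$,*
$$\|\rho(u)\|_2\le C\|u\|_4^2,\qquad\|\rho(u)-\rho(u')\|_q\le CN^{-1/3}\|u-u'\|_q.$$

*Put $u^{(0)}=0$, $u^{(n+1)}=u^{(n)}-F(u^{(n)})$ and $u=u^{(3)}$. Then $\|u\|_\infty\le N^{-1/3}$ overwhelmingly, and*
$$\|F(u)\|_\infty\prec1/N,\qquad\|u\|_2\prec1,\qquad\sum_jy_ju_j\prec1$$
*whenever $y$ is the diagonal of a regular matrix.*

*Proof.* Write the linear part of $F$ as $I+\Lambda+H$. Here $\Lambda$ is diagonal with entries $O_*(N^{-1/2})$, $H_{jj}=0$, and $H_{jl}=\operatorname{Re}(\mathsf A_{jl}\mathsf B_{lj})$ for $j\ne l$. By (15), overwhelmingly,
$$\|H\|_{2\to\infty}\le CN^{-1/2},\qquad\text{and hence}\qquad\|H\|_{2\to2}\le C.\tag{21}$$

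Let $\zeta=r-\mathbb Er$. We claim that
$$\|H\zeta\|_2=O_*(N^{-1/2}).\tag{22}$$
The gradient of $(H\zeta)_j$ has norm at most
$$Cm^C\Big(\sum_{l\ne j}\big(|\mathsf B_{lj}\zeta_l|^2+|\mathsf A_{jl}\zeta_l|^2+H_{jl}^2\big)\Big)^{1/2}=O_*(N^{-1/2}).$$
By (13), $(H\zeta)_j-\mathbb E(H\zeta)_j=O_*(1/N)$.

To bound the mean, take a deterministic real unit vector $w$ and put $\psi_l=\sum_jw_jH_{jl}$. Its gradient has norm at most
$$Cm^C\Big(\sum_{j\ne l}w_j^2\big(|\mathsf A_{jl}|^2+|\mathsf B_{lj}|^2\big)\Big)^{1/2}=O_*(N^{-1/2}).$$
So $\psi_l-\mathbb E\psi_l=O_*(1/N)$. Since $\mathbb E\zeta_l=0$,
$$|w\cdot\mathbb E[H\zeta]|=\Big|\sum_l\mathbb E[\zeta_l(\psi_l-\mathbb E\psi_l)]\Big|\le CKN^{-3/2}.$$
This proves (22).

The residuals $r^{(n)}=F(u^{(n)})$ satisfy $r^{(0)}=r$ and
$$r^{(n+1)}=-(\Lambda+H)r^{(n)}+\rho(u^{(n+1)})-\rho(u^{(n)}).$$
Both $r$ and the diagonal of $\Lambda$ have $\ell^4$ norm $O_*(N^{-1/4})$, and $\|\mathbb Er\|_2=O(N^{-1/2})$. So (21), (22) and assumption 3 give $\|r^{(1)}\|_2\prec N^{-1/2}$. For $n=1,2$, overwhelmingly,
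$$\|r^{(n+1)}\|_2\le C\|r^{(n)}\|_2,\qquad\|r^{(n+1)}\|_\infty\le CN^{-1/2}\|r^{(n)}\|_2+CN^{-1/3}\|r^{(n)}\|_\infty.$$
Together with (14), these bounds show successively that the iterates stay in the range of assumption 3. They give $\|r^{(2)}\|_\infty\prec N^{-5/6}$, and then $\|r^{(3)}\|_\infty\prec1/N$.

Finally, $\|u+\zeta\|_2=\|\mathbb Er+r^{(1)}+r^{(2)}\|_2\prec N^{-1/2}$, while $\|\zeta\|_2=O_*(1)$ and $\|y\|_2=O_*(\sqrt N)$. It remains to bound $\sum_jy_j\zeta_j$. The trace estimate in (14) gives $\sum_j(\mathbb Ey_j)\zeta_j=O_*(1)$. The entry estimate gives $\sum_j(y_j-\mathbb Ey_j)\zeta_j=O_*(1)$. ∎

In both applications, assumption 3 follows on $\{m\le C\}$ from two standard facts: Hölder's inequality for Schatten norms, and the bound of the $\ell^q$ norm of a diagonal by the Schatten $q$-norm of the matrix.

## 5. Proof of Theorem 1(a) and (c)

### 5.1 Correcting the multipliers

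Take any equilibrium and put $\lambda'_j=(1+u_j)\lambda_j$. By the resolvent identity, replacing $A$ by $(I+U)A$ changes each station's matrix $M$ into
$$M(u)=(I+U)(I+MU)^{-1}M=M+(I-M)UM-(I-M)U(I+MU)^{-1}MUM.$$
Let $\tau_i'$ be the $(i,i)$ entry of $M(u)$ at station $k(i)$. Apply Lemma 5 to
$$F_i(u)=\frac{\tau_i'-\tau_i}{\tau_i(1-\tau_i)}.$$
Row $i$ of $\mathsf A$ is row $i$ of $(I-M)/(\tau_i(1-\tau_i))$, and column $i$ of $\mathsf B$ is column $i$ of $M$, both taken at station $k(i)$. Assumptions 1 and 2 follow from Lemma 3, (14) and $\mathbb EM_{ii}=\tau_i+O(1/N)$, which is part of Lemma 4.

We have $\lambda_i\le CJ(\lambda)$, because $\lambda_i\asymp s_{k(i)}$. So Lemma 5 gives
$$\max_i|\tau_i'-\tau_i|\prec1/N,\qquad J(\lambda')/J(\lambda)-1\prec1/N.\tag{23}$$
These estimates are uniform over all equilibria and use no bound on $\bar V$.

Put $\Sigma_k'=\mu_kI+\sum_j\lambda_j'g_{jk}g_{jk}^*$. For $i\in\mathcal U_k$ we have $\tau_i'=\lambda_i'g_{ik}^*(\Sigma_k')^{-1}g_{ik}$. Therefore, overwhelmingly,
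$$\Sigma_k'-(\lambda_i'/\tau_i')\,g_{ik}g_{ik}^*\ \text{ is positive semidefinite and singular.}\tag{24}$$

Now assume $\bar V\le\kappa$. We use Lemma 1 for $h=0$ and for the $2L$ vectors $h$ with a single nonzero coordinate $\pm N^{-1/2}$. Fix $\varepsilon\in(0,1/N]$ so small that $|\bar V_{\varepsilon,h}-\bar V_{0,h}|\le1/N$ for these $h$, and that the equilibrium $(\mu,\lambda)$ for $h=0$ is within $1/N$ of $(\bar\mu,\bar\lambda)$ in every coordinate. None of our constants depends on $\varepsilon$.

Apply the correction to this equilibrium. Since $\lambda_i'\le C$, (23) and (24) give $Z_i(\mu+\eta\mathbf 1,\lambda')\succeq0$ for all $i$, with some $0\le\eta\prec1/N$. By (4) and homogeneity,
$$V\ge V_d\ge\frac{J(\lambda')}{1+\kappa(\varepsilon+\eta)}\ge\bar V-O_\prec(1/N).\tag{25}$$

### 5.2 The local precoder

Take the equilibrium and multipliers for one of the chosen vectors $h$. Station $k$ defines
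$$X(u)=QG(I+U\Gamma)\Pi,\qquad F_j(u)=\frac1{2\chi_j}\Big(\frac{n_{jk}(X(u))}{\bar n_{jk}}-1\Big),\qquad\chi_j=(1+a_j)v_je_j\asymp1.$$
It runs the three iterations of Lemma 5 and takes the columns of $X(u)$ indexed by $\mathcal U_k$ as its beams. The only random input is $G_k$.

We check the assumptions of Lemma 5. With $Y=\Gamma\Pi$ we have $(I+A)G^*X(u)=Y+\Gamma UY$. Put $\mathsf B=Y\operatorname{diag}(\theta_j\overline{Y_{jj}})-YY^*$. Then
$$(1+a_j)^2n_{jk}(X(u))=\mathsf B_{jj}+2\operatorname{Re}(\Gamma U\mathsf B)_{jj}+\theta_j|(\Gamma UY)_{jj}|^2-(\Gamma UYY^*U\Gamma^*)_{jj}.$$
By (5), the numbers $\tilde n_j=(1+a_j)^2\bar n_{jk}$ satisfy $|\tilde n_j|\asymp1$. So $F$ has the required form, with $\mathsf A=\operatorname{diag}(1/(\chi_j\tilde n_j))\,\Gamma$ and with $\rho$ coming from the last two terms. Both $\mathsf A$ and $\mathsf B$ are regular and centred. Lemma 4 gives $\mathbb E\Gamma_{jj}=\chi_j+O(1/N)$ and $\mathbb E\mathsf B_{jj}=\tilde n_j+O(1/N)$. With (14), this verifies assumptions 1 and 2. Hence
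$$\max_j|n_{jk}(X(u))-\bar n_{jk}|\prec1/N.$$
By (14) and Lemmas 4 and 5, the power used is
$$\langle\hat W\rangle+\frac2N\operatorname{Re}\sum_ju_j(\Gamma\Pi^2G^*Q^2G)_{jj}+O\big(m^C\|u\|_2^2/N\big)=\bar P_k+O_\prec(1/N).$$

When every station does this, (5) gives $\sum_kn_{jk}\ge\sigma_j^2-\xi/N$ for all $j$, with $0\le\xi\prec1$. Multiplying all beams by $\sqrt{1+\eta}$ meets every target if $2\kappa\xi/N\le\eta\le1$. In particular, overwhelmingly, there are feasible beams $x^h$ with
$$P(x^h)=\bar P^h+O_\prec(1/N),\tag{26}$$
where $\bar P^h$ is the vector $\bar P$ belonging to $h$.

For $h=0$, (6) gives $\Phi(\bar P^0)\le\bar V+1/N$. Together with (25) and (26), this proves (a).

For (c), take $h=0$ and let every station use the deterministic factor $\eta=ct/N$, with $c$ small. By the preceding bounds, all targets are met at cost at most $\bar V+t/N$, except with probability $C_pt^{-p}$. ∎

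## 6. Proof of Theorem 1(b) and (d)

We work on an overwhelming event. There $V_d<\infty$, so the dual feasible set is compact. Let $(\hat\mu,\hat\lambda)$ be any optimum.

**The station multipliers.** Weak duality and (26) give $V_d\le\hat\mu\cdot\bar P^h+O_\prec(1/N)$. By (6) and Lemma 2,
$$\hat\mu\cdot(\bar P^h+h)\le\bar V+h\cdot\bar\mu+C/N.$$
With (a), this yields $h\cdot(\hat\mu-\bar\mu)\le O_\prec(1/N)$. The $2L$ nonzero choices of $h$ give $\|\hat\mu-\bar\mu\|_\infty\prec N^{-1/2}$.

**The $\ell^1$ bound.** Use the equilibrium $(\mu,\lambda)$ for $h=0$ and its uncorrected beams $x_i=\sqrt{\pi_i}\,Qg_i$, formed at station $k(i)$. Put
$$d=\hat\lambda-\lambda,\quad\hat Z_i=Z_i(\hat\mu,\hat\lambda),\quad z_i=|M_{ii}-\tau_i|,\quad w_{ji}=|g_{j,k(i)}^*x_i|^2,\quad w_i=w_{ii}/\gamma_i\asymp1.$$
For $k=k(i)$ we have $Z_i(\mu,\lambda)x_i=s_k\sqrt{\pi_i}\,(1-\theta_iM_{ii})g_{ik}$. Since $Z_i$ is linear in $(\mu,\lambda)$,
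$$0\le x_i^*\hat Z_ix_i=-w_id_i+\sum_{j\ne i}w_{ji}d_j+O\big(z_i+\|\hat\mu-\mu\|_\infty\big).\tag{27}$$
It follows that $w_id_i^+\le\sum_{j\ne i}w_{ji}d_j^++C(z_i+\|\hat\mu-\mu\|_\infty)$. By (5), (14) and Lemma 4,
$$w_j-\sum_{i\ne j}w_{ji}=\sum_kn_{jk}(x)\ge\sigma_j^2/2.$$
Summing over $i$ therefore gives $\|d^+\|_1\prec\sqrt N$. By (a), $J(d)\prec1/N$, so $\|d\|_1\prec\sqrt N$. Thus
$$\delta:=\|\hat\mu-\mu\|_\infty+\|d\|_1/N\prec N^{-1/2}.$$

**The $\ell^\infty$ bound.** Put $\Delta=\|d\|_\infty$. Apply (15) to the matrices $G^*X$, and use $\|d\|_2^2\le N\delta\Delta$. This gives
$$\sum_{j\ne i}w_{ji}|d_j|\le C\sqrt{\delta\Delta}.\tag{28}$$
By (27), $d_i\le C(z_i+\delta+\sqrt{\delta\Delta})$.

For the opposite direction, let $k=k(i)$ and $g_j=g_{jk}$. We always have $-d_i\le\lambda_i\le Cs_k$. Suppose that $s_k\ge C_1\delta$, where $C_1$ is a large constant. Then
$$\hat\Sigma_k:=\hat\mu_kI+\sum_j\hat\lambda_jg_jg_j^*\succeq cs_kI.$$
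Indeed, at most $c_0N$ users have $|d_j|>c_0s_k/2$. So by (11), either $\hat\mu_k\ge c_0s_k/2$, or at least $(1+c_0)N$ users have $\hat\lambda_j\ge c_0s_k/2$. In the second case use $m\le C$.

The matrix $\hat Z_i$ is singular, since otherwise $\hat\lambda_i$ could be increased. A null vector cannot be orthogonal to $g_i$, because $\hat\Sigma_k\succ0$. Scale it to have the form $x_i+y$ with $y\perp g_i$. Then
$$0=x_i^*\hat Z_ix_i+2\operatorname{Re}(y^*\hat Z_ix_i)+y^*\hat\Sigma_ky.$$
Up to a multiple of $g_i$, the vector $\hat Z_ix_i$ equals $(\hat\mu_k-\mu_k)x_i+\sum_{j\ne i}d_j(g_j^*x_i)g_j$. By (28), this last vector has squared norm at most $CE$, where $E=\delta^2+\delta^{1/2}\Delta^{3/2}$. Hence $x_i^*\hat Z_ix_i\le CE/s_k$, and (27) gives
$$-d_i\le C\big(z_i+\delta+\sqrt{\delta\Delta}+E/s_k\big).$$
Combine this with $-d_i\le Cs_k$ and $\min(s_k,E/s_k)\le\sqrt E$. If $s_k<C_1\delta$, then $-d_i\le C\delta$ directly. Altogether,
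$$\Delta\le C\big(\max_iz_i+\delta+\delta^{1/2}\Delta^{1/2}+\delta^{1/4}\Delta^{3/4}\big).$$
Young's inequality, (14) and Lemma 4 give $\Delta\le C(\max_iz_i+\delta)\prec\sqrt{\log N/N}$. This proves (b).

**Part (d).** Let $\varphi(\mu)$ and $\bar\varphi(\mu)$ be the maxima of $J$ under (1) and (2) with $\mu$ fixed. Let $\mathcal O=[1/(2\kappa),2]^L$. Both functions are monotone and homogeneous, and $\bar\varphi\le C$ on $\mathcal O$. Part (a) for a one-point set $\mathcal M$, with a larger $\kappa$, gives $\varphi(\mu)-\bar\varphi(\mu)\prec1/N$ for each $\mu\in\mathcal O$. Monotonicity and homogeneity make both functions $C$-Lipschitz on $\mathcal O$. A union bound over a grid of mesh $1/N$ then gives, overwhelmingly,
$$\sup_{\mathcal O}|\varphi-\bar\varphi|\le N^{-1+\eta/4}.\tag{29}$$

Next we bound the derivatives of both functions. For $\varphi$, iterate
$$\lambda_i\leftarrow\gamma_i\Big/\Big[g_{ik}^*\Big(\mu_kI+\sum_{j\ne i}\lambda_jg_{jk}g_{jk}^*\Big)^{-1}g_{ik}\Big],\qquad k=k(i),$$
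starting from $\lambda=0$. For $\bar\varphi$, start from $S_k=\mu_kI$ and repeatedly replace $S_k$ by the right side of its constraint in (2), with $\lambda_j=\gamma_jf_{j,k(j)}(S_{k(j)})$.

For real $\mu>0$, the iterates are increasing and feasible, so they converge to a fixed point. Each map $\Psi$ is monotone, and $\Psi(zy)$ is strictly smaller than $z\Psi(y)$ for $z>1$. As in Yates [10], it follows that the fixed point dominates every feasible point: the least dominating multiple of it cannot exceed one. So the objective values of the iterates converge to $\varphi$ and $\bar\varphi$.

For complex $\mu$ with all $\operatorname{Re}\mu_k>0$, these objective values are holomorphic with positive real part. This is because inversion preserves positivity of the real part, for scalars and for matrices. Their values at $\mu=\mathbf 1$ lie in $[0,C]$, so the Schwarz lemma bounds them uniformly on a complex neighbourhood of $\mathcal O$. By the theorems of Montel and Cauchy, all derivatives of $\varphi$ and $\bar\varphi$ of order $n$ are bounded by $C_n$ on $\mathcal O$.

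On a fixed interval, the Landau–Kolmogorov inequality states that
$$\|\psi'\|_\infty\le C_n\big(\|\psi\|_\infty+\|\psi\|_\infty^{1-1/n}\|\psi^{(n)}\|_\infty^{1/n}\big).$$
With (29) and large $n$, it gives $\|\nabla(\varphi-\bar\varphi)\|_2\le N^{-1+\eta/2}$ on $\mathcal O$. By (b), $\hat\mu\in\mathcal O$ overwhelmingly. Then (7) gives
$$0\le\varphi(\hat\mu)-\varphi(\bar\mu)\le-c\|\hat\mu-\bar\mu\|_2^2+N^{-1+\eta/2}\|\hat\mu-\bar\mu\|_2,$$
which proves (d). ∎

## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Suppose $\bar V<\infty$. Take an equilibrium from Lemma 1 and correct it as in Section 5.1. Put $\gamma_i'=\tau_i'/(1-\tau_i')$. By (23), $\max_i|\gamma_i'/\gamma_i-1|\prec1/N$.

Let $y_i$ be a null vector of the matrix in (24). Define the $K\times K$ matrix $B$ by $B_{ii}=|g_{i,k(i)}^*y_i|^2/\gamma_i'$ and $B_{ji}=-|g_{j,k(i)}^*y_i|^2$ for $j\ne i$. Then
$$\sum_j\lambda_j'B_{ji}=\mu_{k(i)}\|y_i\|^2>0.$$
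So $B$ is a nonsingular M-matrix, and $B^{-1}$ has nonnegative entries. Put $z=B^{-1}(\sigma_j^2)_j$. The beams $\sqrt{z_i}\,y_i$ achieve the SINRs $\gamma_i'$. This proves the first assertion.

Now suppose $\bar V=\infty$. Let $\bar V(a)$ be the value of (2) for the targets $a\gamma$. It is positive and nondecreasing in $a$. It is finite for $a\le c$, since feasible points satisfy $\max_k\|S_k\|\le1+Ca\max_k\|S_k\|$.

Let $a<a'$, and let $(\mu,\lambda,S)$ be feasible for $a'\gamma$. The function $\lambda:f$ is $1$-Lipschitz in $\lambda$. So $(\mu+\eta\mathbf 1,(a/a')\lambda,S)$ satisfies the inequalities (2) for $a\gamma$, with $\eta=C(1-a/a')J(\lambda)$. By (4),
$$\frac1{\bar V(a')}\ge\frac{a/a'}{\bar V(a)}-C(1-a/a').$$
Thus $1/\bar V(a)$ is continuous, and $\bar V(a)$ takes arbitrarily large finite values on $[c,1]$.

For each such $a$, apply Section 5.1 to an equilibrium from Lemma 1 with $h=0$. With probability at least $1-Ct^{-p}$, uniformly in $a$, we have $J(\lambda')\ge\bar V(a)/2$ and $\gamma_i'\le(1+t/N)\gamma_i$ for all $i$. By (24), $(\mu,\lambda')$ then satisfies (1) for the targets $(1+t/N)\gamma$. By (4) and weak duality, those targets cost at least $c\bar V(a)$. Letting $\bar V(a)\to\infty$ proves the second assertion. ∎

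**Proof of Theorem 3.** We may assume $t\le1/2$. If $\varrho$ has the Gamma distribution with shape $n$, the density of $\log\varrho$ is at most $n^ne^{-n}/(n-1)!\le\sqrt n$. Write $g_{ik}=R_{ik}^{1/2}z_{ik}/\sqrt N$ with standard complex Gaussian vectors $z_{ik}$.

First take $\varrho=\sum_{i,k}\|z_{ik}\|^2$, which has shape $KLN\le CN^2$. By scaling, $\varrho V$ depends only on the direction of the whole array $(z_{ik})$, which is independent of $\varrho$. Given this direction, the event $|V/y-1|\le t/N$ confines $\log\varrho$ to an interval of length $Ct/N$. This proves the first bound.

Next take $\varrho=\sum_k\|z_{ik}\|^2$, which has shape $LN$. Condition on the direction of $(z_{ik})_k$ and on all other channels. After the substitution $\tilde\lambda_i=\varrho\lambda_i$, the constraints (1) do not depend on $\varrho$. The objective depends on $\varrho$ only through the coefficient $\sigma_i^2/(N\varrho)$ of $\tilde\lambda_i$. Adding the optimality inequalities for two values of $\varrho$ shows that $\varrho\hat\lambda_i$ is nonincreasing in $\varrho$, for any choice of optimizers. So the event $|\hat\lambda_i/y-1|\le t/\sqrt N$ confines $\log\varrho$ to an interval of length $Ct/\sqrt N$. This proves the second bound. ∎
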